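\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}


\title{Vertex-critical graphs from square tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martinsson and Steiner showed that for every $r$ and all large enough $k$, some $k$-chromatic vertex-critical graph keeps its chromatic number whenever at most $r$ edges are deleted. We give a short, elementary proof of their theorem, based on cutting a rectangle into squares. The graphs are explicit, have $4r^2(k-1)+1$ vertices, and exist for all $k\ge 28$.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to study the chromatic number $\chi$ is to pass to graphs that are minimal with a given value of it. Minimality can be understood in two ways. A graph $G$ with $\chi(G)=k$ is \emph{vertex-critical} if deleting any one vertex makes it $(k-1)$-colorable, and \emph{edge-critical} if deleting any one edge does. In the absence of isolated vertices the second property implies the first, and it is natural to ask how badly the converse can fail.

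Dirac conjectured in 1970 that for each $k\ge 4$, some $k$-chromatic vertex-critical graph has no edge at all whose deletion lowers the chromatic number. Examples were found by Brown~\cite{brown} for $k=5$, by Lattanzio~\cite{lattanzio} whenever $k-1$ is composite, and by Jensen~\cite{jensen} for all $k\ge 5$. In 1985, Erd\H{o}s~\cite[p.~113]{erdos} asked for more: given $k\ge 4$ and $r\ge 1$, can such a graph withstand the deletion of any $r$ edges?

Martinsson and Steiner~\cite{martinsson} gave a positive answer when $k$ is large in terms of $r$. Their proof rests on the theorem of Johansson, Kahn and Vu~\cite{johansson} on perfect matchings in random hypergraphs, together with a study of small separators in sparse hypergraphs. Skottova and Steiner~\cite{skottova} later settled the question for all $k\ge 5$ and all $r$. They modify Jensen's circulant graphs and show, through a detailed structural analysis, that a $(k-1)$-coloring obtained after deleting few edges would have to obey certain periodicity constraints.

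\medskip
\paragraph{\textbf{Our contribution.}} We give a proof of the theorem of Martinsson and Steiner that takes about a page and relies on no outside results. It uses no randomness, and the only property of a coloring that it examines is the size of the largest color class. We obtain the theorem in the following form, in which the threshold for $k$ does not depend on $r$.

\begin{theorem}\label{thm:main}
Let $r\ge 1$ and $k\ge 28$ be integers. Then there is a $k$-chromatic vertex-critical graph $G$ on $4r^2(k-1)+1$ vertices such that $\chi(G-R)=k$ for all sets $R$ of at most $r$ edges of $G$.
\end{theorem}

Our aim is simplicity, and we do not recover the whole range $k\ge5$ of~\cite{skottova}. From~\cite{martinsson} we keep the strategy of constructing the complement of $G$: it should split into cliques of equal size after the removal of any vertex, while every larger vertex set is far from being a clique. We replace their random construction by a graph that looks locally like the integer grid, with squares playing the role of the cliques. This handles the case that $k-1$ is a product of two integers that are at least $3$. For the other values of $k$ we glue two such graphs at a vertex.

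The grid-like graphs themselves are not new. They belong to a family of circulant graphs that Chv\'atal, Graham, Perold and Whitesides~\cite{chvatal} introduced in connection with perfect graphs (see also~\cite{bacso}), and which comes from the number systems of de Bruijn~\cite{debruijn}. Circulant graphs were applied to the problems of Dirac and Erd\H{o}s in~\cite{jensen,skottova}, and factoring $k-1$ goes back to~\cite{lattanzio}. Gluing at a vertex is a familiar operation on factor-critical graphs. What we add is the observation that a count of rows or columns gives the required robustness in these graphs, and that the gluing preserves it.

\medskip
\paragraph{\textbf{Notation.}} Graphs are finite and simple, and $\Z_n$ is the group of integers modulo $n$. A \emph{non-edge} of a graph is an unordered pair of distinct non-adjacent vertices. An \emph{$m$-square} is a translate of $\{0,\ldots,m-1\}^2$ in $\Z^2$.

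\section{Proof of Theorem~\ref{thm:main}}

Fix $r\ge 1$ and put $m:=2r$. For a positive integer $q$, call a graph $H$ \emph{$q$-good} if it has $qm^2+1$ vertices and satisfies the following conditions.
\begin{enumerate}[label=(\roman*)]
\item For each vertex $v$, the vertices of $H-v$ can be partitioned into $q$ cliques.
\item Each set of $m^2+1$ vertices contains more than $r$ non-edges.
\end{enumerate}
The graph in Theorem~\ref{thm:main} will be the complement of a $(k-1)$-good graph. We begin with the basic construction.

\begin{lemma}\label{lemma:squares}
For all integers $a,b\ge 3$ there is an $ab$-good graph.
\end{lemma}

\begin{proof}
Let $n:=abm^2+1$, and consider the homomorphism
$$\varphi:\Z^2\to\Z_n,\qquad \varphi(x,y):=x+amy.$$
By division with remainder, $\varphi$ maps the rectangle $B:=\{0,\ldots,am-1\}\times\{0,\ldots,bm-1\}$ bijectively onto $\Z_n\setminus\{-1\}$. Let $D:=\{(x,y)\in\Z^2: |x|,|y|<m\}$, and call two points of $\Z^2$ \emph{close} if their difference lies in $D$. Define $H$ on the vertex set $\Z_n$ by joining distinct $u$ and $v$ whenever $u-v\in\varphi(D)$.

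To verify (i), cut $B$ into $ab$ disjoint $m$-squares. Their images are cliques that partition $\Z_n\setminus\{-1\}$. This proves (i) for $v=-1$, and hence for all $v$, since the translations of $\Z_n$ are automorphisms of $H$.

To verify (ii), suppose that a set $X$ of $m^2+1$ vertices contains at most $r$ non-edges. Let $U$ consist of the vertices of $X$ that lie in none of these non-edges. Then
\begin{equation}\label{eq:large}
|U|\ge m^2+1-2r>m(m-1).
\end{equation}
After a translation we may assume that $0\in U$. So for each $v\in X$ we can choose a point $p_v\in D$ with $\varphi(p_v)=v$. We claim that
\begin{equation}\label{eq:close}
p_u\text{ and }p_v\text{ are close for all }u\in U\text{ and }v\in X.
\end{equation}
Indeed, $u-v=\varphi(d)$ for some $d\in D$, so $z:=p_u-p_v-d$ satisfies $\varphi(z)=0$. Both coordinates of $z$ have absolute value less than $3m$. As $a,b\ge 3$, it follows that $z$ is a difference of two points of $B$. Since $\varphi$ is injective on $B$, we get $z=0$, which proves~\eqref{eq:close}.

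The $m^2+1$ distinct points $p_v$, $v\in X$, do not fit into an $m$-square, so two of them differ by at least $m$ in some coordinate. Say their first coordinates are $x$ and $x'\ge x+m$; the argument for the second coordinate is the same. By~\eqref{eq:close}, each $p_u$ with $u\in U$ is close to both of these points, so its first coordinate is one of $x+1,\ldots,x+m-1$. Each of these $m-1$ columns contains at most $m$ of the points $p_u$, $u\in U$, because they are pairwise close. Hence $|U|\le m(m-1)$, contrary to~\eqref{eq:large}.
\end{proof}

The next lemma lets us pass from products to sums of products.

\begin{lemma}\label{lemma:glue}
Let $H_1$ be $q_1$-good and $H_2$ be $q_2$-good, and suppose that they have exactly one vertex $w$ in common. Then $H_1\cup H_2$ is $(q_1+q_2)$-good.
\end{lemma}

\begin{proof}
The union has $(q_1+q_2)m^2+1$ vertices. For (i), assume by symmetry that $v\in V(H_1)$, and combine the clique partitions of $H_1-v$ and $H_2-w$. For (ii), let $X$ be a set of $m^2+1$ vertices. If $X$ lies within $H_1$ or within $H_2$, we are done. Otherwise $X\setminus\{w\}$ splits into two non-empty parts with no edge between them. Their sizes add up to at least $m^2$, so $X$ contains at least $m^2-1>r$ non-edges.
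\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q:=k-1\ge 27$. According to its residue modulo $3$, we can write $q$ as
$$3b,\qquad 3b+4\cdot 4\qquad\text{or}\qquad 3b+4\cdot 5$$
with an integer $b\ge 3$. Lemmas~\ref{lemma:squares} and~\ref{lemma:glue} therefore provide a $q$-good graph $H$. Let $G$ be its complement, which has $qm^2+1=4r^2(k-1)+1$ vertices.

Take any $v\in V(G)$ and any $R\subseteq E(G)$ with $|R|\le r$. By (i), the graph $G-v$ is $q$-colorable. If $G-R$ had a proper $q$-coloring, then some $m^2+1$ vertices would share a color. All non-edges of $H$ among them would belong to $R$, which is impossible by (ii). Consequently,
$$k\le\chi(G-R)\le\chi(G)\le\chi(G-v)+1\le k.$$
Thus $\chi(G-R)=\chi(G)=k$ and $\chi(G-v)=k-1$, as required.
\end{proof}

\end{document}
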